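\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The junta theorem on the slice \\ follows directly from the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
 We give a short proof of a theorem of Filmus and Ihringer: if $k$ and $n-k$ are at least $C^d$, then a Boolean degree~$d$ function on the slice $\binom{[n]}{k}$ depends on no more coordinates than such a function on the hypercube can. The proof is a greedy choice of coordinates. It needs no hypercontractivity, no spectral theory of the slice and no induction on~$n$, and it gives $C=5$.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $\gamma(d)$ be the largest number of coordinates on which a Boolean degree~$d$ function on a hypercube can depend. Nisan and Szegedy~\cite{NS} proved that $\gamma(d) \leq d2^{d-1}$. Filmus and Ihringer~\cite[Theorem~1.1]{FI} proved that the bound $\gamma(d)$ also holds on the \emph{slice} $\binom{[n]}{k}$, the set of vectors in $\{0,1\}^n$ with exactly $k$ ones, provided that $C^d \leq k \leq n-C^d$ for a suitable constant~$C$. We give a simple proof of their theorem, in the following explicit form:

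\begin{theorem} \label{thm:main}
 Let $d \geq 1$ and $\min(k,n-k) \geq 2d\gamma(d)$. Then every degree~$d$ function $f\colon \binom{[n]}{k} \to \{0,1\}$ depends on at most $\gamma(d)$ coordinates.
\end{theorem}
(Since $2d\gamma(d) \leq d^2 2^d \leq 5^d$, this contains the original statement, with $C = 5$.)

The proof in~\cite{FI} has three stages. The first, following Filmus, Kindler, Mossel and Wimmer~\cite{FKMW}, treats the case $n = 2k$ by hypercontractivity, which rests on the log-Sobolev inequality of Lee and Yau~\cite{LY}. The second reaches the other slices by an induction on~$n$ that glues together the juntas of different restrictions. The third lowers the size of the junta to $\gamma(d)$ by symmetrization. Amireddy, Behera, Srinivasan and Sudan~\cite{ABSS} made the first stage more elementary, replacing hypercontractivity with a distance lemma that they prove by eigenvalue interlacing and expander mixing; for the other stages they rely on~\cite{FI}. Filmus~\cite{Threshold} showed that $\min(k,n-k) \geq 2d$ already forces $f$ to be a junta of some bounded size, using Ramsey's theorem and the result of~\cite{FI}.

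Our proof replaces all three stages with one construction, an embedding of a hypercube in the slice, and it treats all slices alike. For $d=1$ it gives the range $2 \leq k \leq n-2$, which is the known sharp one~\cite{FI,FI1}.

Several ingredients are borrowed. Embedding a hypercube in the slice by pairing coordinates is the basis of Filmus's random sub-cube method~\cite{FKN}, and is also used in~\cite{ABSS}. Derivatives along disjoint transpositions, handled from the highest order downwards, appear in the work of Keller and Klein~\cite{KK}. Hitting all top-degree monomials with a maximal disjoint family of them is an idea of Nisan and Smolensky (see~\cite{BdW}), and Chiarelli, Hatami and Saks~\cite{CHS} use such hitting sets to bound $\gamma(d)$. A maximal matching of influential transpositions appears already in~\cite{FI}, following Wimmer~\cite{Wimmer}. What we add is Lemma~\ref{lem:embedding} and its use in Lemma~\ref{lem:descent}: if every coordinate chosen so far gets a private partner, then a single hypercube detects many derivatives at once, with no averaging.

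\section{Preliminaries} \label{sec:prel}

We write $[n] = \{1,\ldots,n\}$. A real function $h$ on a hypercube or a slice is \emph{Boolean} if its values lie in $\{0,1\}$. It has \emph{degree~$d$} if it agrees on its domain with a polynomial of degree at most~$d$. It is an \emph{$I$-junta} if $h(x)$ is determined by $x|_I$, and it \emph{depends on at most $m$ coordinates} if it is an $I$-junta for some $I$ with $|I| \leq m$.

\paragraph{The hypercube.} Let $y^{\oplus S}$ denote the point $y$ with the coordinates in $S$ flipped. All we need to know about $\gamma(d)$ is that
\[
 d \leq \gamma(d) \leq d2^{d-1}.
\]
The function $y_1 \cdots y_d$ gives the lower bound. For completeness, here is the argument of~\cite{NS} for the upper bound. Let $g$ be Boolean of degree~$d$, and let $G = 1-2g$. By Parseval's identity,
\[
 \sum_i \Pr_y\bigl[g(y) \neq g(y^{\oplus \{i\}})\bigr] = \sum_S |S|\, \widehat{G}(S)^2 \leq d.
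\]
If $g$ depends on $y_i$, then the $i$th term on the left is at least $2^{1-d}$. Indeed, $g|_{y_i=1} - g|_{y_i=0}$ is a non-zero multilinear polynomial of degree at most $d-1$, and it stays non-zero however we fix the variables outside one of its top-degree monomials.

\paragraph{The slice.} For a pair $p = \{a,b\} \subseteq [n]$, let $x^p$ be $x$ with the entries $x_a$ and $x_b$ exchanged. The \emph{derivative} along $p$ of a function $h$ on the slice is
\[
 D_p h(x) = h(x) - h(x^p).
\]
A \emph{matching} $T$ is a set of disjoint pairs. Its \emph{size} $|T|$ is the number of pairs, and its \emph{support} $\supp T$ is their union. Derivatives along disjoint pairs commute, so we can define $D_T = \prod_{p \in T} D_p$.

\begin{lemma} \label{lem:basic}
 Let $h$ be a function on a slice, and let $T$ be a matching.
 \begin{enumerate}[(a)]
  \item If $D_p h = 0$ for every pair $p$ disjoint from a set $I$, then $h$ is an $I$-junta.
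  \item If $D_T h(x) \neq 0$, then $x_a \neq x_b$ for every $\{a,b\} \in T$.
  \item If $h$ has degree~$d$ and $|T| > d$, then $D_T h = 0$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 (a) Two points of the slice that agree on $I$ differ by a sequence of transpositions outside~$I$.
 (b) For $p \in T$, the function $D_T h = D_p(D_{T \setminus \{p\}} h)$ vanishes wherever $x^p = x$.
 (c) A monomial of degree at most~$d$ contains neither variable of some pair $p \in T$, so $D_p$ annihilates it.
\end{proof}

\section{Main theorem} \label{sec:main}

Throughout this section, $d,k,n,f$ are as in Theorem~\ref{thm:main}, and $\gamma = \gamma(d)$. Call a matching $T$ \emph{active} if $D_T f$ is not identically zero. A set $V \subseteq [n]$ \emph{hits} $T$ if it meets $\supp T$; otherwise $T$ \emph{avoids}~$V$. By Lemma~\ref{lem:basic}(a), $f$ is a $V$-junta as soon as $V$ hits all active matchings of size~$1$.

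The plan is as follows:
\begin{enumerate}
 \item Embedding: We place a hypercube in the slice so that a given set $V$ of coordinates varies freely, and given pairs can be exchanged.
 \item Descent: A small set hitting all active matchings of size $e+1$ needs at most $2\gamma$ more coordinates to hit all those of size~$e$.
 \item Conclusion: After $d$ rounds $f$ is a junta, and the embedding shows that at most $\gamma$ of its coordinates matter.
\end{enumerate}

\subsection{Embedding} \label{sec:embedding}

Let $V \subseteq [n]$, and let $M$ be a matching avoiding~$V$, where $m := |V| + |M| \leq 2d\gamma$. Then $m \leq \min(k,n-k) \leq n/2$, so we can give the coordinates $v \in V$ distinct partners $v'$ outside $V \cup \supp M$. Consider the hypercube $\{0,1\}^{V \cup M}$, which has one coordinate for each element of $V$ and one for each pair of~$M$. For a point $y$ of this hypercube, define $x = \phi(y) \in \binom{[n]}{k}$ by
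\begin{align*}
 (x_v,x_{v'}) &= (y_v,1-y_v) && \text{for } v \in V, \\
 (x_a,x_b) &= (y_p,1-y_p) && \text{for } p = \{a,b\} \in M,\ a < b,
\end{align*}
filling the other $n-2m$ coordinates with a fixed pattern of $k-m$ ones and $n-k-m$ zeros. We call $\phi$ the \emph{embedding for $(V,M)$}.

\begin{lemma} \label{lem:embedding}
 The function $g = f \circ \phi$ is Boolean of degree~$d$, and so depends on at most $\gamma$ coordinates. If $T \subseteq M$ is active and $D_T f$ is a $(V \cup \supp T)$-junta, then $g$ depends on $y_p$ for every $p \in T$.
\end{lemma}
\begin{proof}
 The first claim holds because $\phi$ is affine.

 For the second, pick $x$ with $D_T f(x) \neq 0$. By Lemma~\ref{lem:basic}(b), $x_a \neq x_b$ for all $\{a,b\} \in T$, so there is a point $y$ such that $\phi(y)$ agrees with $x$ on $V \cup \supp T$. Flipping $y_p$ exchanges the two entries of $\phi(y)$ indexed by~$p$. Hence
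\[
 0 \neq D_T f(x) = D_T f(\phi(y)) = \sum_{S \subseteq T} (-1)^{|S|} g(y^{\oplus S}).
\]
 If $g$ did not depend on $y_p$ for some $p \in T$, the terms of this sum would cancel in pairs.
\end{proof}

\subsection{Descent} \label{sec:descent}

The junta hypothesis of Lemma~\ref{lem:embedding} holds automatically once $V$ hits the active matchings of the next size up. This drives the greedy step.

\begin{lemma} \label{lem:descent}
 Let $1 \leq e \leq d$. Suppose that $V$ hits all active matchings of size $e+1$, and that $|V| \leq 2(d-1)\gamma$. Then we can add at most $2\gamma$ coordinates to $V$ so that it hits all active matchings of size~$e$.
\end{lemma}
\begin{proof}
 Let $T_1,\ldots,T_r$ be a maximal family of active matchings of size~$e$ that avoid $V$ and have pairwise disjoint supports. By maximality, adding the $2re$ coordinates of these supports to $V$ gives a set that hits all active matchings of size~$e$. So it suffices to show that $re \leq \gamma$.

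 Suppose not. Take the least $s$ with $se > \gamma$, and let $M = T_1 \cup \cdots \cup T_s$. Then $|M| \leq \gamma + e \leq 2\gamma$, so $|V| + |M| \leq 2d\gamma$. Let $\phi$ be the embedding for $(V,M)$.

 Let $T$ be any of $T_1,\ldots,T_s$. If a pair $q$ is disjoint from $V \cup \supp T$, then $T \cup \{q\}$ is a matching of size $e+1$ avoiding~$V$, and therefore $D_q D_T f = 0$. By Lemma~\ref{lem:basic}(a), $D_T f$ is a $(V \cup \supp T)$-junta. The second part of Lemma~\ref{lem:embedding} now shows that $f \circ \phi$ depends on $y_p$ for every $p \in M$. As $|M| > \gamma$, this contradicts the first part.
\end{proof}

\subsection{Conclusion} \label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 By Lemma~\ref{lem:basic}(c), there are no active matchings of size $d+1$. Start with $V = \emptyset$, and apply Lemma~\ref{lem:descent} for $e = d,d-1,\ldots,1$; this is allowed, since $|V| \leq 2(d-e)\gamma$ before round~$e$. At the end $|V| \leq 2d\gamma$ and $V$ hits all active matchings of size~$1$, so $f$ is a $V$-junta.

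 Let $\phi$ be the embedding for $(V,\emptyset)$, and let $g = f \circ \phi$. Every point $x$ of the slice agrees with $\phi(x|_V)$ on~$V$, so $f(x) = g(x|_V)$. By Lemma~\ref{lem:embedding}, $g$ depends on at most $\gamma$ coordinates, and hence so does~$f$.
\end{proof}

\section{Discussion} \label{sec:discussion}

\paragraph{Optimality.}
The bound $\gamma = \gamma(d)$ cannot be lowered, as shown in~\cite{FI}. In our terms, let $g$ be a Boolean degree~$d$ function on $\{0,1\}^{\gamma}$ that depends on every coordinate, and let $f(x) = g(x_1,\ldots,x_\gamma)$. The embedding for $([\gamma],\emptyset)$ satisfies $f \circ \phi = g$, so $D_p f \neq 0$ for each of the $\gamma$ disjoint pairs $p = \{v,v'\}$. If $f$ is an $I$-junta, then $I$ must meet all of these pairs.

Since $\gamma(d) = O(2^d)$ by~\cite{CHS}, the threshold $2d\gamma(d)$ in Theorem~\ref{thm:main} is $O(d2^d)$. We do not know whether it has to be exponential. However, the proof also shows that $f$ extends to a Boolean degree~$d$ function on $\{0,1\}^n$, and for that conclusion the threshold is optimal up to a factor $O(d)$.

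To see this, let $n = d + 2^d$ and $k = \lfloor n/2 \rfloor$. Name the coordinates $u_1,\ldots,u_d$ and $z_a$ for $a \in \{0,1\}^d$, and consider the following variant of the address function:
\[
 F(u,z) = z_u \oplus u_1 \oplus \cdots \oplus u_d = (u_1 \oplus \cdots \oplus u_d) + \sum_{a} (-1)^{a_1 + \cdots + a_d} z_a \prod_{i\colon a_i = 1} u_i \prod_{i\colon a_i = 0} (1-u_i).
\]
Its top-degree part is $(-1)^d u_1 \cdots u_d \sum_a z_a$, of degree exactly $d+1$. On the slice this part equals $(-1)^d (k-d) u_1 \cdots u_d$, so the restriction of $F$ to the slice has degree~$d$. Suppose that this restriction had a Boolean degree~$d$ extension~$H$. By a theorem of Nisan and Smolensky (see~\cite{BdW}), every Boolean degree~$d$ function on a hypercube has a decision tree of depth at most $2d^4$. Thus every point of $\{0,1\}^n$ has a set of at most $2d^4+d+1$ entries that fix the values of both $H$ and~$F$. For large~$d$ this number is at most $k$, so some point of the slice shares these entries. Hence $H = F$ everywhere, which is impossible since $F$ does not have degree~$d$.

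\paragraph{Extensions.}
The values of $f$ enter the proof only through the first sentence of Lemma~\ref{lem:embedding}. Theorem~\ref{thm:main} therefore holds, with the same proof, for functions with values in any finite set $A \subseteq \mathbb{R}$ with $|A| \geq 2$, once $\gamma(d)$ is replaced by the corresponding maximum $\gamma_A(d) \geq d$ for $A$-valued functions on hypercubes. This maximum is finite: as noted in~\cite{Threshold}, the indicator of each value is a Boolean function of degree $(|A|-1)d$.

\end{document}
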